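\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,paralist,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathrm{Z}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{stat}{Statement}[section]
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\newtheorem*{cremark}{Remark}
\numberwithin{equation}{section}

\title{CLT for parabolic Anderson model with delta initial condition:\\
a short proof with four Brownian bridges}
\author{Claude}
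\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the parabolic Anderson model on $\R^d$, started from a point mass, with a
Gaussian noise that is white in time and whose spatial covariance $f$ satisfies Dalang's
condition. Let $U$ be the ratio of $u$ to the heat kernel. Khoshnevisan, Nualart and Pu found
rates of convergence, in total variation, in the central limit theorem for the spatial
averages of $U$, treating five regimes of $f$ separately. We obtain all of these rates from one
inequality, valid for every $f$: the distance to the normal law is at most a constant multiple
of the standard deviation of the average. The proof reduces, by the Cameron--Martin formula and
Stein's equation, to two elementary estimates for independent Brownian bridges. It uses neither
Malliavin derivatives nor the exact asymptotics of the variance. We also show that the
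inequality can be reversed.
\end{abstract}

\bigskip
\noindent{\it Running head:} A short proof of the CLT for PAM.

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

We study the \emph{parabolic Anderson model} started from a point mass,
\begin{equation}\label{PAM}
	\partial_t u=\tfrac12\Delta u+u\,\eta\quad\text{on $(0\,,\infty)\times\R^d$},
	\qquad u(0)=\delta_0.
\end{equation}
The noise $\eta$ is centered and Gaussian with covariance $\delta_0(t-s)f(x-y)$. Here $f$ is a
non-zero, nonnegative, tempered measure on $\R^d$ that is also nonnegative definite. We always
assume Dalang's condition \cite{Dalang} on its Fourier transform:
\begin{equation}\label{Dalang}
	\int_{\R^d}\frac{\hat f(\d z)}{1+\|z\|^2}<\infty.
\end{equation}
Put $\bm{p}_t(x):=(2\pi t)^{-d/2}\e^{-\|x\|^2/(2t)}$ and $U(t\,,x):=u(t\,,x)/\bm{p}_t(x)$. In
terms of $U$, the mild form of \eqref{PAM} is the Walsh \cite{Walsh} integral equation
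\begin{equation}\label{mild}
	U(t\,,x)=1+\int_{(0,t)\times\R^d}
	\frac{\bm{p}_{t-s}(x-y)\bm{p}_s(y)}{\bm{p}_t(x)}\,U(s\,,y)\,\eta(\d s\,\d y).
\end{equation}
It has a unique predictable solution whose second moments are bounded on bounded time
intervals; see \cite{ChenHuang,KNP}, or Remark \ref{rem:exist} below.

Let $\Z$ be a standard normal random variable. Our subject is the average
\[
	\cS_{N,t}:=\frac1{N^d}\int_{[0,N]^d}[U(t\,,x)-1]\,\d x,
\]
and its total variation distance to normality,
\[
	\mathcal{D}_{N,t}:=d_{\rm TV}\left(\frac{\cS_{N,t}}{\sqrt{\Var(\cS_{N,t})}}\,,\Z\right).
\]
Write $\varphi(y):=(1-\cos y)/y^2$, with $\varphi(0):=1/2$, and set
\[
	\mathcal{R}(f):=\frac1{\pi^d}\int_0^\infty\d s\int_{\R^d}\hat f(\d z)\prod_{j=1}^d\varphi(sz_j).
\]
The following is the main result of Khoshnevisan, Nualart and Pu
\cite[Theorems 1.3, 1.4 and 1.5]{KNP}.

\begin{theorem}\label{th:KNP}
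	Fix $t>0$. In each of the following cases there is a number $C=C(t\,,f)>0$ such that the
	stated bound holds for all $N\ge\e$.
	\begin{compactenum}
	\item If $\mathcal{R}(f)<\infty$, then $\mathcal{D}_{N,t}\le C/\sqrt N$.
	\item If $d=1$ and $f(\R)<\infty$, then $\mathcal{D}_{N,t}\le C\sqrt{\log(N)/N}$.
	\item If $f(\d x)=\|x\|^{-\beta}\,\d x$ with $0<\beta<2\wedge d$, then
	\[
		\mathcal{D}_{N,t}\le
		\begin{cases}
			CN^{-\beta/2}&\text{if $\beta<1$},\\
			C\sqrt{\log(N)/N}&\text{if $\beta=1$},\\
			CN^{-(2-\beta)/2}&\text{if $\beta>1$}.
		\end{cases}
	\]
	\end{compactenum}
\end{theorem}

The case of space-time white noise is due to Chen et al \cite{CKNP}. Both \cite{CKNP} and
\cite{KNP} follow the Malliavin--Stein approach of Huang, Nualart and Viitasaari \cite{HNV}.
The proof in \cite{KNP} first bounds the moments of $U$ and of its Malliavin derivative
(Sections 3 and 4 there). It then finds the asymptotics of $\Var(\cS_{N,t})$ (Section 5), and
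finally estimates two multiple integrals of heat kernels, regime by regime (Section 6 and the
Appendix). Zhang, Zhang and Li \cite{ZZL} later added functional versions. For related models
with flat initial data there is a second route, through the second-order Poincar\'e
inequalities of \cite{Chatterjee,NPR,Vidotto}; see Nualart, Xia and Zheng \cite{NXZ}, and Wang
and Yuan \cite{WY}. That route needs pointwise moment bounds for two Malliavin derivatives.

We will deduce Theorem \ref{th:KNP} from an inequality that involves no cases. Define
\begin{equation}\label{v_N}
	v_N(t):=\frac1{\pi^d}\int_0^t\d s\int_{\R^d}\hat f(\d z)\
	\e^{-s(t-s)\|z\|^2/t}\prod_{j=1}^d\varphi(Nsz_j/t).
\end{equation}
This is the variance of the first Wiener chaos of $\cS_{N,t}$.

\begin{theorem}\label{th:main}
	Assume only \eqref{Dalang}. For every $t>0$ there is a number $C=C(t\,,f)>0$ such that, for
	all $N>0$,
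	\[
		0<v_N(t)\le\Var(\cS_{N,t})\le Cv_N(t)
		\qquad\text{and}\qquad
		\mathcal{D}_{N,t}\le C\sqrt{v_N(t)}.
	\]
\end{theorem}

The idea of the proof is as follows. After the noise is smoothed, $1+\cS_{N,t}$ is an average of
lognormal variables, indexed by a Brownian bridge $X$ whose endpoint is uniform in $[0\,,N]^d$.
Take four independent copies of $X$, with overlaps $Q_{ij}=\int_0^tf(X^i_s-X^j_s)\,\d s$, and
let $q$ be the mean of $Q_{12}$. Stein's method leads to an explicit lognormal computation,
which bounds the distance to normality by
\[
	\frac4q\left(\EE\left[Q_{12}Q_{23}Q_{34}\,\e^{\sum_{i<j}Q_{ij}}\right]\right)^{1/2}.
\]
The exponential costs only a constant, because its mean stays bounded when the bridges are
pinned at three more times. The remaining product has mean $O(q^3)$, because the mean overlap of
$X$ with any fixed path is $O(q)$. The result is $O(\sqrt q)$. The particular form of $f$ matters
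only when we evaluate \eqref{v_N}.

\begin{cremark}
	The tools that we combine are known. Feynman--Kac formulas with smoothed noise, and their
	versions with Brownian bridges, are in Hu and Nualart \cite{HuNualart} and Huang, L\^e and
	Nualart \cite{HLN}. Kuzgun and Nualart \cite{KN} use pinned paths, and their exponential
	moments, to represent and bound the Malliavin derivatives of $u$. Our Lemma \ref{lem:exp} is
	an estimate of that type, proved by the argument of Khas'minskii \cite{Khas}. The variable
	$\Gamma$ in \eqref{Gamma} is the Stein kernel of Chatterjee \cite{Chatterjee} and of Nourdin
	and Peccati \cite{NP09}, which here has a closed form. The product $Q_{12}Q_{23}Q_{34}$
	corresponds to the chain of three covariances in the second-order Poincar\'e inequalities of
	\cite{Vidotto,NXZ}. Dunlap et al \cite{DGRZ} combine a second-order Poincar\'e inequality with
	independent Feynman--Kac paths to study the KPZ equation. The savings in the present proof
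	come from computing $\Var(\Gamma)$ exactly, and from comparing it with $q^3$ before anything
	is specified about $f$.
\end{cremark}

\begin{cremark}
	It was noticed in \cite{KNP} that each rate in Theorem \ref{th:KNP} has the order of
	$\sqrt{\Var(\cS_{N,t})}$. Theorem \ref{th:main} explains this coincidence, and Proposition
	\ref{pr:sharp} shows that this is the true order of $\mathcal{D}_{N,t}$ for every $f$. The exact
	constants in the asymptotics of the variance, found in \cite[Section 5]{KNP}, do not enter
	Theorem \ref{th:KNP}, and we do not recompute them.
\end{cremark}

Section \ref{sec:prelim} sets up the Feynman--Kac formula and recalls Stein's equation. In
Section \ref{sec:var} we estimate $v_N(t)$, and in Section \ref{sec:TV} we prove Theorems
\ref{th:main} and \ref{th:KNP}. The Appendix is not used in those proofs. It contains the
reverse inequality, and a short proof of the stationarity and ergodicity statements of
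\cite{KNP}.

We end the Introduction with some notation. The time $t>0$ is fixed from now on. Expectation
over the noise is denoted by $\E$, and $\|\cdot\|_k$ is the norm of $L^k(\Omega)$. Brownian
bridges and other auxiliary variables live on a separate probability space, where expectation is
denoted by $\EE$. We write $a\lesssim b$ if $a\le Lb$ for a number $L$ that depends only on $d$,
$f$ and $t$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The noise}

For $r>0$ and $x\in\R^d$, the definition of $\hat f$ gives
\begin{equation}\label{f_r}
	f_r(x):=(\bm{p}_r*f)(x)=\frac1{(2\pi)^d}\int_{\R^d}\e^{ix\cdot z-r\|z\|^2/2}\,\hat f(\d z).
\end{equation}
Thus $f_r$ is even, continuous and strictly positive, and its maximum is $\kappa(r):=f_r(0)$.
The function $\kappa$ is nonincreasing. Moreover, $\int_0^\infty\e^{-r/2}\kappa(r)\,\d r$ is a
multiple of the integral in \eqref{Dalang}, so that
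\begin{equation}\label{kappa}
	\lim_{\delta\downarrow0}\int_0^\delta\kappa(r)\,\d r=0.
\end{equation}

The Wiener integrals $W(h):=\int h\,\d\eta$ form an isonormal Gaussian process on the real
Hilbert space $\HH$ with inner product
\[
	\langle g\,,h\rangle:=\int_0^\infty\langle g(s)\,,h(s)*f\rangle_{L^2(\R^d)}\,\d s
	=\frac1{(2\pi)^d}\int_0^\infty\d s\int_{\R^d}\hat f(\d z)\
	\hat g(s\,,z)\overline{\hat h(s\,,z)}.
\]
Let $I_n$ be the multiple Wiener integral of order $n$. Recall from \cite[Chapter 1]{Nualart}
that $\|I_n(\rho)\|_2^2=n!\|\rho\|^2_{\HH^{\otimes n}}$ for symmetric $\rho$, and that
\begin{equation}\label{Wick}
	\cE(h):=\exp\left(W(h)-\tfrac12\|h\|_\HH^2\right)
	=1+\sum_{n=1}^\infty\frac{I_n(h^{\otimes n})}{n!}.
\end{equation}
The formula for the Laplace transform of a Gaussian variable gives
\begin{equation}\label{moments}
	\E\left[\cE(g_1)\cdots\cE(g_m)\right]=\exp\Big(\sum_{i<j}\langle g_i\,,g_j\rangle\Big).
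\end{equation}
The \emph{Cameron--Martin formula} states that, under the probability measure with density
$\cE(g)$, the process $W$ has the original law of $W+\langle g\,,\cdot\,\rangle$. This shift
multiplies $\cE(h)$ by $\e^{\langle g,h\rangle}$.

The map $\cE:\HH\to L^k(\Omega)$ is continuous, and bounded on bounded sets, for every finite
$k\ge1$. Hence the $\EE$-averages of $\cE(h)$ below, in which $h$ is always bounded, are Bochner
integrals in every such $L^k(\Omega)$, and $\E$ and $\EE$ may be interchanged.

\subsection{The Feynman--Kac formula}

Let $B$ be a Brownian bridge in $\R^d$ with $B_0=B_t=0$. Let $\xi$ be independent of $B$ and
uniform in $[0\,,N]^d$, and put
\[
	X_s:=B_s+\frac st\,\xi\qquad[0\le s\le t].
\]
Given $\varepsilon>0$, we attach to each continuous path $w:[0\,,t]\to\R^d$ the element
$h_w(s\,,y):=\bm{1}_{(0,t)}(s)\bm{p}_\varepsilon(y-w_s)$ of $\HH$. Then
\begin{equation}\label{overlap}
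	\langle h_w\,,h_{w'}\rangle=\int_0^tf_{2\varepsilon}(w_s-w'_s)\,\d s
	\ \in\ (0\,,t\kappa(2\varepsilon)].
\end{equation}
Let $X^1,\ldots,X^4$ be independent copies of $X$, and define
\begin{equation}\label{S:q}
	\cS^\varepsilon:=\EE[\cE(h_X)]-1
	\qquad\text{and}\qquad
	q_\varepsilon:=\EE\langle h_{X^1}\,,h_{X^2}\rangle.
\end{equation}

\begin{lemma}\label{lem:FK}
	As $\varepsilon\downarrow0$, we have $\cS^\varepsilon\to\cS_{N,t}$ in $L^2(\Omega)$ and
	$q_\varepsilon\to v_N(t)>0$.
\end{lemma}

\begin{proof}
	Iterate \eqref{mild}. The remainder after $n$ steps is an $(n+1)$-fold iterated integral, hence
	orthogonal to the chaoses of order at most $n$. This identifies the chaos expansion
	\begin{equation}\label{chaos}
		U(t\,,x)=1+\sum_{n=1}^\infty\frac{I_n(\rho_n^x)}{n!},
	\end{equation}
	where $\rho^x_n$ is the symmetric function on $((0\,,t)\times\R^d)^n$ that equals
	\[
		\frac{\bm{p}_{s_1}(y_1)\bm{p}_{s_2-s_1}(y_2-y_1)\cdots\bm{p}_{t-s_n}(x-y_n)}{\bm{p}_t(x)}
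		\qquad\text{when $s_1<\cdots<s_n$}.
	\]
	This ratio is the density of $(B_{s_j}+s_jx/t)_{j\le n}$. Averaging in $x$ gives
	$\cS_{N,t}=\sum_{n\ge1}I_n(\rho_n)/n!$, where $\rho_n$ is the density of
	$(X_{s_1},\ldots,X_{s_n})$.

	Let $P_\varepsilon$ denote convolution with $\bm{p}_\varepsilon$ in every space variable. Then
	$\EE[h_X^{\otimes n}]=P_\varepsilon\rho_n$, and so
	$\cS^\varepsilon=\sum_{n\ge1}I_n(P_\varepsilon\rho_n)/n!$ by \eqref{Wick}. On the Fourier side,
	$P_\varepsilon$ is multiplication by $\exp(-\varepsilon\sum_j\|z_j\|^2/2)$. Therefore, by
	dominated convergence,
	\[
		\|\cS_{N,t}-\cS^\varepsilon\|_2^2
		=\sum_{n=1}^\infty\frac{\|\rho_n-P_\varepsilon\rho_n\|^2_{\HH^{\otimes n}}}{n!}\to0
		\qquad\text{and}\qquad
		q_\varepsilon=\|P_\varepsilon\rho_1\|_\HH^2\to\|\rho_1\|^2_\HH.
	\]
	Since $|\EE\,\e^{iz\cdot X_s}|^2=\e^{-s(t-s)\|z\|^2/t}\prod_j2\varphi(Nsz_j/t)$, the last limit
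	is $v_N(t)$. It is positive because $\rho_1>0$ on $(0\,,t)\times\R^d$ and $f\ne0$.
\end{proof}

\subsection{Stein's equation}

By the regularity of Borel measures on $\R$, every real random variable $G$ satisfies
\begin{equation}\label{TV}
	d_{\rm TV}(G\,,\Z)=\sup_\chi|\E\chi(G)-\E\chi(\Z)|,
\end{equation}
where $\chi$ ranges over the continuous functions from $\R$ to $[0\,,1]$. In particular,
$d_{\rm TV}(\,\cdot\,,\Z)$ is lower semicontinuous under convergence in law. For each such $\chi$
there is a function $\psi\in C^1(\R)$ with
\begin{equation}\label{Stein}
	\psi'(x)-x\psi(x)=\chi(x)-\E\chi(\Z)\quad\text{and}\quad|\psi'(x)|\le2
	\qquad\text{for all $x\in\R$};
\end{equation}
see \cite[Theorem 3.3.1]{NPbook}.

\section{Variance of the first chaos}\label{sec:var}

All of the rates in Theorem \ref{th:KNP} come from the next lemma.

\begin{lemma}\label{lem:var}
	We have $v_N(t)\le t\mathcal{R}(f)/N$ for all $N>0$. Furthermore, suppose that
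	$\hat f(\d z)\lesssim\|z\|^{\beta-d}\,\d z$ for a fixed $\beta\in(0\,,2)$ with $\beta\le d$.
	Then, for all $N\ge\e$,
	\[
		v_N(t)\lesssim
		\begin{cases}
			N^{-\beta}&\text{if $\beta<1$},\\
			\log(N)/N&\text{if $\beta=1$},\\
			N^{\beta-2}&\text{if $\beta>1$}.
		\end{cases}
	\]
\end{lemma}

\begin{proof}
	For the first assertion, bound the exponential in \eqref{v_N} by $1$ and take $Ns/t$ as the
	new time variable.

	For the second, let $m(s)$ be the inner integral in \eqref{v_N}. The function
	$\|z\|^{\beta-d}$ is integrable on the unit ball and bounded outside it. Its integrals against
	$\e^{-\|z\|^2}$ and against $\prod_j\varphi(z_j)$ are therefore finite. Bounding either the
	product or the exponential in \eqref{v_N} by $1$, and rescaling $z$, we obtain
	\[
		m(s)\lesssim(s(t-s))^{-\beta/2}\qquad\text{and}\qquad m(s)\lesssim(Ns)^{-\beta}.
	\]
	Use the first bound when $s\le t/N^2$, in which case $t-s\ge t/2$, and the second otherwise:
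	\[
		v_N(t)\lesssim\int_0^{t/N^2}s^{-\beta/2}\,\d s+N^{-\beta}\int_{t/N^2}^ts^{-\beta}\,\d s.
	\]
	The first term is a multiple of $N^{\beta-2}$. The second is at most a multiple of
	$N^{-\beta}$, $\log(N)/N$ or $N^{\beta-2}$, according as $\beta<1$, $\beta=1$ or $\beta>1$.
\end{proof}

\section{Total variation distance}\label{sec:TV}

\subsection{Averages of lognormal variables}

We begin with a bound that makes no reference to the heat equation.

\begin{proposition}\label{pr:lognormal}
	Let $h_1,\ldots,h_4$ be independent copies of a bounded random element $h$ of $\HH$. Put
	$Q_{ij}:=\langle h_i\,,h_j\rangle$ and $Q:=\sum_{1\le i<j\le4}Q_{ij}$, and suppose that
	$Q_{12}>0$ a.s. Then $F:=\EE[\cE(h)]-1$ has mean zero and variance
	$\sigma^2=\EE[\e^{Q_{12}}-1]$, and
	\[
		d_{\rm TV}(F/\sigma\,,\Z)\le\frac4{\sigma^2}\sqrt{\EE\left[Q_{12}Q_{23}Q_{34}\,\e^Q\right]}.
	\]
\end{proposition}

\begin{proof}
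	The mean and the variance are read off from \eqref{moments}. Let $\psi\in C^1(\R)$ have a
	bounded derivative, and let $g\in\HH$. By the Cameron--Martin formula,
	\[
		\E[\cE(\theta g)\psi(F)]
		=\E\left[\psi\left(\EE\big[\e^{\theta\langle g,h\rangle}\cE(h)\big]-1\right)\right]
		\qquad[\theta\in\R].
	\]
	Since $h$ is bounded, the argument of $\psi$ on the right is a $C^1$ function of $\theta$ with
	values in $L^2(\Omega)$. We differentiate, and then undo the shift, to find that
	\[
		\frac{\d}{\d\theta}\E[\cE(\theta g)\psi(F)]
		=\E\Big[\cE(\theta g)\,\psi'(F)\,\EE\big[\langle g\,,h\rangle\cE(h)\big]\Big].
	\]
	Integrate over $\theta\in[0\,,1]$, and then integrate $g$ against the law of $h$. The result is
	\begin{equation}\label{Gamma}
		\E[F\psi(F)]=\E[\psi'(F)\,\Gamma],
		\qquad\text{where}\quad
		\Gamma:=\int_0^1\EE\left[Q_{12}\,\cE(\theta h_1)\cE(h_2)\right]\d\theta.
	\end{equation}
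	The choice $\psi(x)=x$ shows that $\E\Gamma=\sigma^2$. Hence \eqref{TV}, \eqref{Stein} and
	\eqref{Gamma} give
	\[
		d_{\rm TV}(F/\sigma\,,\Z)\le2\,\E\left|1-\Gamma/\sigma^2\right|
		\le\frac2{\sigma^2}\sqrt{\Var(\Gamma)}.
	\]

	Let $\theta,\theta'\in[0\,,1]$. By \eqref{moments}, the covariance under $\E$ of
	$\cE(\theta h_1)\cE(h_2)$ and $\cE(\theta'h_3)\cE(h_4)$ is
	\[
		\e^{\theta Q_{12}+\theta'Q_{34}}
		\left(\e^{\theta\theta'Q_{13}+\theta Q_{14}+\theta'Q_{23}+Q_{24}}-1\right)
		\le(Q_{13}+Q_{14}+Q_{23}+Q_{24})\,\e^Q,
	\]
	because $Q_{ij}\ge0$ and $\e^a-1\le a\e^a$. Multiply by $Q_{12}Q_{34}$, apply $\EE$, and
	integrate in $\theta$ and $\theta'$. The four resulting terms are equal, by the symmetries
	$1\leftrightarrow2$ and $3\leftrightarrow4$. Thus
	\begin{equation}\label{Var:Gamma}
		\Var(\Gamma)\le4\,\EE\left[Q_{12}Q_{23}Q_{34}\,\e^Q\right],
	\end{equation}
	which completes the proof.
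\end{proof}

\subsection{Two estimates for Brownian bridges}

From now on we take $h_i:=h_{X^i}$. By \eqref{overlap}, the hypotheses of Proposition
\ref{pr:lognormal} hold, with
\[
	F=\cS^\varepsilon,\qquad
	Q_{ij}=\int_0^tf_{2\varepsilon}(X^i_s-X^j_s)\,\d s,\qquad
	\EE Q_{12}=q_\varepsilon.
\]
The first estimate will remove the factor $\e^Q$.

\begin{lemma}\label{lem:exp}
	There is a finite number $K=K(t\,,f)$ with the following property. Let $N,\varepsilon>0$ and
	$\tau_1,\tau_2,\tau_3\in(0\,,t)$, and let $\cG$ be generated by the positions of
	$X^1,\ldots,X^4$ at the times in $T:=\{\tau_1\,,\tau_2\,,\tau_3\,,t\}$. Then
	$\EE[\e^Q\mid\cG]\le K$ a.s.
\end{lemma}

\begin{proof}
	By convexity, $\e^Q\le\frac16\sum_{i<j}\e^{6Q_{ij}}$. By symmetry, it is then enough to bound
	$\EE[\e^{6Q_{12}}\mid\cG]$. Write $Y_s:=f_{2\varepsilon}(X^1_s-X^2_s)$. Let $\cG_r$ be
	generated by $\cG$ and the four paths up to time $r$, so that $\cG_0=\cG$.

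	Suppose that $0\le r<s<t$ and $s\notin T$. Let $a$ and $b$ be the distances from $s$ to the
	nearest points of $T\cup\{r\}$ on its left and on its right. Given $\cG_r$, the paths are
	independent Brownian bridges between those two points. So $X^1_s-X^2_s$ is conditionally
	Gaussian, with independent coordinates of variance $2ab/(a+b)\ge a\wedge b$. Whatever its
	conditional mean may be, \eqref{f_r} implies that
	\[
		\EE[Y_s\mid\cG_r]\le\kappa(\ell_r(s)),
		\qquad\text{where}\quad\ell_r(s):=a\wedge b={\rm dist}(s\,,T\cup\{r\}).
	\]
	The set $T\cup\{r\}$ has at most five points. Treating $\ell_r(s)\le\delta$ and
	$\ell_r(s)>\delta$ separately, we obtain
	\begin{equation}\label{small}
		\int_r^t\e^{-\lambda(s-r)}\kappa(\ell_r(s))\,\d s
		\le10\int_0^\delta\kappa(s)\,\d s+\frac{\kappa(\delta)}\lambda\le\frac1{12},
	\end{equation}
	provided that we choose first $\delta$ small, using \eqref{kappa}, and then $\lambda$ large.
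	Both choices depend only on $f$.

	With $s_0:=0$, we have for every $n\ge1$,
	\[
		\frac{Q_{12}^n}{n!}=\int_{0<s_1<\cdots<s_n<t}\ \prod_{j=1}^nY_{s_j}\,\d s_j
		\le\e^{\lambda t}\int_{0<s_1<\cdots<s_n<t}\ \prod_{j=1}^n
		\e^{-\lambda(s_j-s_{j-1})}Y_{s_j}\,\d s_j.
	\]
	For $j=n,n-1,\ldots,1$ in turn, condition on $\cG_{s_{j-1}}$ and integrate in $s_j$ by means of
	\eqref{small}. This yields $\EE[Q_{12}^n\mid\cG]/n!\le\e^{\lambda t}12^{-n}$. Multiply by $6^n$
	and sum over $n\ge0$ to obtain the lemma with $K:=2\e^{\lambda t}$.
\end{proof}

The second estimate says that, up to a constant, no fixed path has a larger mean overlap with $X$
than an independent copy of $X$ has.

\begin{lemma}\label{lem:path}
	For all $N,\varepsilon>0$ and every continuous path $w$, we have
	$\EE\langle h_X\,,h_w\rangle\le8^{d/2}q_\varepsilon$.
\end{lemma}

\begin{proof}
	Fix $s\in(0\,,t)$, and put $a:=s(t-s)/t$ and $L:=Ns/t$. Let $J$ be the uniform probability
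	density on the cube $[0\,,L]^d$, let $c$ be the center of that cube, and let a tilde denote
	reflection through the origin. The density of $X_s$ is $g:=\bm{p}_a*J$, and that of
	$X^1_s-X^2_s$ is $g*\tilde g=\bm{p}_{2a}*J*\tilde J$. Now
	\[
		\bm{p}_{2a}\ge2^{-d/2}\bm{p}_a\qquad\text{and}\qquad
		(J*\tilde J)(x)=\frac1{L^d}\prod_{j=1}^d\left(1-\frac{|x_j|}L\right)_+\ge2^{-d}J(x+c).
	\]
	Hence $g(x)\le8^{d/2}(g*\tilde g)(x-c)$ for all $x$. By \eqref{f_r}, the function
	$g*\tilde g*f_{2\varepsilon}$ is the Fourier transform of a finite nonnegative measure, so it is
	largest at the origin. Consequently,
	\[
		\EE f_{2\varepsilon}(X_s-w_s)=(g*f_{2\varepsilon})(w_s)
		\le8^{d/2}(g*\tilde g*f_{2\varepsilon})(0)=8^{d/2}\,\EE f_{2\varepsilon}(X^1_s-X^2_s).
	\]
	It remains to integrate over $s$.
\end{proof}

\subsection{Proof of Theorems \ref{th:KNP} and \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
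	The product $Q_{12}Q_{23}Q_{34}$ is the integral over $(\tau_1\,,\tau_2\,,\tau_3)\in(0\,,t)^3$ of
	\[
		f_{2\varepsilon}(X^1_{\tau_1}-X^2_{\tau_1})\,
		f_{2\varepsilon}(X^2_{\tau_2}-X^3_{\tau_2})\,
		f_{2\varepsilon}(X^3_{\tau_3}-X^4_{\tau_3}).
	\]
	This integrand is nonnegative, and measurable for the $\sigma$-algebra $\cG$ of Lemma
	\ref{lem:exp}. That lemma therefore gives the first inequality in
	\begin{equation}\label{chain}
		\EE\left[Q_{12}Q_{23}Q_{34}\,\e^Q\right]\le K\,\EE[Q_{12}Q_{23}Q_{34}]\le8^dKq_\varepsilon^3.
	\end{equation}
	For the second, hold $X^2$ and $X^3$ fixed and integrate out $X^1$ and $X^4$ by Lemma
	\ref{lem:path}; what remains is $\EE Q_{23}=q_\varepsilon$.

	Lemma \ref{lem:exp} shows in the same way that $\EE[Q_{12}\e^Q]\le Kq_\varepsilon$. Since
	$Q_{12}\le\e^{Q_{12}}-1\le Q_{12}\e^Q$, it follows that
	\begin{equation}\label{var:eps}
		q_\varepsilon\le\Var(\cS^\varepsilon)\le Kq_\varepsilon.
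	\end{equation}
	We insert \eqref{chain} and \eqref{var:eps} into Proposition \ref{pr:lognormal} and find that
	\[
		d_{\rm TV}\left(\frac{\cS^\varepsilon}{\sqrt{\Var(\cS^\varepsilon)}}\,,\Z\right)
		\le4\sqrt{8^dKq_\varepsilon}.
	\]
	Let $\varepsilon\downarrow0$ in the last two displays. Lemma \ref{lem:FK} and the lower
	semicontinuity of \eqref{TV} yield the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:KNP}]
	Combine Theorem \ref{th:main} with Lemma \ref{lem:var}. Item 1 uses the first assertion of the
	lemma. Item 2 uses the second with $\beta=d=1$, since $\hat f$ is then a function bounded by
	$f(\R)$. Item 3 also uses the second, since the Fourier transform of $\|x\|^{-\beta}$ is a
	constant multiple of $\|z\|^{\beta-d}$.
\end{proof}

\begin{remark}\label{rem:exist}
	The only fact about $U$ that we have taken for granted is its existence as a square-integrable
	solution. This too follows from Lemma \ref{lem:exp}, whose proof does not use the law of $\xi$.
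	For $\xi\equiv x$, the lemma gives
	$1+\sum_{n\ge1}\|P_\varepsilon\rho_n^x\|_{\HH^{\otimes n}}^2/n!=\EE\,\e^{Q_{12}}\le2\e^{\lambda t}$.
	Let $\varepsilon\downarrow0$ to see that the series \eqref{chaos} converges in $L^2(\Omega)$,
	with second moment at most $2\e^{\lambda t}$. Its partial sums are the Picard iterates of
	\eqref{mild}, so its sum solves that equation. Uniqueness holds because every square-integrable
	solution has the expansion \eqref{chaos}.
\end{remark}

\section{Appendix}

We first show that the rates cannot be improved. The use of the third moment for this purpose
goes back, in the Gaussian setting, to Nourdin and Peccati \cite{NPexact}. A matching lower bound
for a different noise, with flat initial data, is announced in \cite{WY}.

\begin{proposition}\label{pr:sharp}
	We have $\sqrt{v_N(t)}\lesssim\mathcal{D}_{N,t}$ for all $N>0$. Consequently,
	$\lim_{N\to\infty}\mathcal{D}_{N,t}=0$ if and only if $\hat f\{0\}=0$.
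\end{proposition}

\begin{proof}
	In the notation of Section \ref{sec:TV}, put $G:=F/\sigma$ and $A:=\Gamma/\sigma^2-1$. By
	\eqref{Var:Gamma}, \eqref{chain} and \eqref{var:eps}, $\|A\|_2\lesssim\sqrt{q_\varepsilon}$.
	Also, $q_\varepsilon\le\EE\,\e^Q\le K$. Since $F$ and $\Gamma$ have moments of all orders,
	\eqref{Gamma} extends by truncation to $\psi(x)=x^3$. Thus $\E[G^4]=3\E[G^2(1+A)]$, and
	$\|G\|_4^2\le3\|1+A\|_2\lesssim1$.

	Next, by \eqref{moments} and Jensen's inequality,
	\[
		\E[F\Gamma]=\int_0^1\EE\left[Q_{12}\e^{\theta Q_{12}}
		\left(\e^{\theta Q_{13}+Q_{23}}-1\right)\right]\d\theta
		\ge\EE[Q_{12}Q_{23}]=\EE\left[\EE(Q_{12}\mid X^2)^2\right]\ge q_\varepsilon^2.
	\]
	Together with \eqref{var:eps}, this gives $\E[GA]\ge K^{-3/2}\sqrt{q_\varepsilon}$.

	For $R>0$, let $\psi(x):=-R^2\e^{-x^2/(2R^2)}$ and $\chi(x):=x\psi(x)-\psi'(x)$. Then
	$|\psi'(x)-x|\le x^2/R$, and $\chi$ is bounded, continuous and odd. By \eqref{Gamma},
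	\[
		\E\chi(G)-\E\chi(\Z)=\E[\psi'(G)A]\ge\E[GA]-R^{-1}\|G\|_4^2\|A\|_2
		\ge\tfrac12K^{-3/2}\sqrt{q_\varepsilon},
	\]
	for a large $R$ that depends on neither $N$ nor $\varepsilon$. Letting $\varepsilon\downarrow0$,
	we obtain $2\|\chi\|_\infty\mathcal{D}_{N,t}\ge\frac12K^{-3/2}\sqrt{v_N(t)}$. The last assertion
	follows from this and Theorem \ref{th:main}, because dominated convergence in \eqref{v_N} shows
	that $v_N(t)\to(2\pi)^{-d}\,t\hat f\{0\}$ as $N\to\infty$.
\end{proof}

The expansion \eqref{chaos} also yields the stationarity and ergodicity statements of
\cite[Theorems 1.1 and 1.2]{KNP}. The shear below was used by Amir et al \cite{ACQ} for
space-time white noise. The spectral argument is the classical one for stationary Gaussian
processes; compare Maruyama \cite{Maruyama}.

\begin{proposition}
	The random field $U(t\,,\cdot)$ is stationary. It is ergodic if $\hat f\{0\}=0$.
\end{proposition}

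\begin{proof}
	For $a\in\R^d$, the shear $(\Theta_ah)(s\,,y):=h(s\,,y-sa/t)$ is unitary on $\HH$, so
	$W\circ\Theta_a$ has the same law as $W$. Replacing $W$ by $W\circ\Theta_a$ turns $I_n(\rho)$
	into $I_n(\Theta_a^{\otimes n}\rho)$. Since $\Theta_a^{\otimes n}\rho^x_n=\rho_n^{x+a}$, it turns
	$U(t\,,x)$ into $U(t\,,x+a)$. This proves stationarity.

	It also shows that the $n$th chaos kernel of a bounded shift-invariant functional of
	$U(t\,,\cdot)$ is fixed by every $\Theta_a^{\otimes n}$. On the Fourier side, this operator is
	multiplication by $\exp(ia\cdot\sum_js_jz_j/t)$. Letting $a$ range over $\mathbb{Q}^d$, we see
	that the Fourier transform of the kernel vanishes a.e.\ outside $\{\sum_js_jz_j=0\}$. If
	$z_1\ne0$ and the other variables are fixed, then at most one value of $s_1$ satisfies this
	equation. When $\hat f\{0\}=0$, the set is therefore null for $\prod_j\d s_j\,\hat f(\d z_j)$.
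	Hence all kernels of order $n\ge1$ vanish, and the functional is constant.
\end{proof}

\end{document}
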